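\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\vol{vol}

\title{Asymptotic lifting problem for quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

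\begin{document}

\begin{abstract}
We study how large an integer in a totally real field of degree $d$ and discriminant $\Delta$ must be for the local-global principle for quadratic forms to apply to it. We show that a positive definite form over $\Z$ in at least $2d+3$ variables represents all locally represented integers of norm at least $C\Delta^2$, and that the exponent 2 is optimal in every degree $d\geq 2$. For arbitrary totally positive lattices of rank $r\geq 5$, we prove an asymptotic formula for the number of representations once the norm exceeds $C^d\Delta^{2+6/(r-4)+\eps}$ times a fixed power of the level, uniformly over all totally real fields.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

A positive definite integral quadratic form may miss an integer even though no congruence forbids it. Tartakowsky \cite{Ta} proved that in five or more variables there are only finitely many such exceptions. Their size in terms of the form has since been studied by Watson, Hsia-Icaza, Browning-Dietmann \cite{Wa, HI, BD}, and others.

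Over the ring of integers $\co$ of a totally real number field $K$, the exceptions again have bounded norm. This goes back to Siegel \cite{Si1} for sums of squares and holds in general by Hsia-Kitaoka-Kneser \cite{HKK}; it is the reason why every totally real field has a universal form. However, the bound now depends also on $K$, and this dependence cannot be removed: Siegel \cite{Si2} showed that no sum of squares is universal unless $K=\Q$ or $\Q(\sqrt5)$.

Kala-Yatsyna \cite{KY1} posed the \emph{lifting problem} of finding the fields that have a universal \emph{$\Z$-form}, i.e., a universal positive definite form with coefficients in $\Z$. They found the further example $\Q(\zeta_7+\zeta_7^{-1})$. Later they proved that there are only finitely many such fields in each degree \cite{KY2}, and no others in degrees up to 5 \cite{KY3}. As universality typically fails, one wants to know by how much, and from which point on a $\Z$-form does represent everything that it can.

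We determine the order of this threshold for forms of large rank. Let $d$ and $\Delta$ denote the degree and discriminant of $K$.

\begin{theorem}\label{Thm:1}
Let $d\geq 2$ and let $Q$ be a $\Z$-form of rank at least $2d+3$. There are constants $C,c>0$, depending only on $d$ and $Q$, with the following properties.

a) Over every totally real field of degree $d$, the form $Q$ represents each totally positive, locally represented integer $\alpha$ with $\Nm(\alpha)\geq C\Delta^2$.

b) Infinitely many totally real fields of degree $d$ contain a totally positive integer $\alpha$ with $\Nm(\alpha)\geq c\Delta^2$ that is locally represented by $Q$, but is not represented by any $\Z$-form.
\end{theorem}

We prove this in a stronger form as Theorems \ref{thm:hkk} and \ref{thm:exc}. Part a) extends to representations of lattices of any rank, a direction proposed in \cite{KY1}. Part b) holds for all fields of large discriminant with principal codifferent, and with $\Delta^{d/(d-1)}$ in place of $\Delta^2$ for all fields of large discriminant. For sums of squares in real quadratic fields, the order $\Delta^2$ can be read off from the criterion of Peters \cite{Pe}. We are not aware of an earlier sharp result in any higher degree.

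We then allow the form to have coefficients in $\co$, and let both the form and the degree vary. The \emph{level} of a lattice $L$ will mean the annihilator of $L^\#/L$ (see Section \ref{s:2}).

\begin{theorem}\label{Thm:2}
For $r\geq 5$ and $\eps>0$ there is an effective constant $C=C(r,\eps)$ with the following property. Let $K$ be any totally real field and $L$ any totally positive quadratic $\co$-lattice of rank $r$ and level $\fn$. Then $L$ represents each totally positive, locally represented integer $\alpha$ with
\begin{equation}\label{eq:range}
\Nm(\alpha)\geq C^d\,\Delta^{2+\frac{6}{r-4}+\eps}\,\Nm(\fn)^{150}.
\end{equation}
\end{theorem}

In fact, Theorem \ref{thm:asym} gives an asymptotic formula for the number of representations in this range. The exponent of $\Delta$ does not depend on the degree and tends to 2 as $r$ grows. It cannot be smaller than 2 for any $r$, by Section \ref{s:7}. An explicit Tartakowsky theorem over totally real fields was recently obtained by Kala-Man-Visser-Yatsyna \cite{KMVY}. Our concern is the true dependence on the field, and we have not tried to compute $C$ or to optimize the exponent of the level.

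The two theorems use different tools. For the first one we start from the observation of \cite[Section 3]{KY1} that an element represented by a $\Z$-form comes from a semidefinite $\Z$-valued form in $d$ variables. All the integral $d$-ary forms that give a fixed $\alpha$ make up a translate of a lattice. We bound its covering radius by applying the product formula in the tensor square of the codifferent, and so reduce the problem to one over $\Z$.

For the second theorem we use the circle method, which Siegel \cite{Si1} introduced in this setting. On the minor arcs we have to count the points of a lattice that can be very far from well-rounded, and the standard packing bound loses a power of $\Delta$ in each variable. We avoid this loss by proving an analogue of Clifford's theorem for $\co$-modules of any rank, whose constant is only exponential in the degree (Proposition \ref{prop:cliff}). In rank one, an analogue of Clifford's theorem for the size function of van der Geer-Schoof \cite{GS} is due to Groenewegen \cite{Gro}. Our induction on the rank adapts the argument for vector bundles on curves in \cite[Theorem 2.1]{BGN}.

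Our results do not classify the fields with a universal $\Z$-form, and they do not reach the exponent 2 for forms of small rank. For five variables Theorem \ref{Thm:2} gives only $8+\eps$, and so we leave open the following.

\textbf{Question.} \textit{Does Theorem \ref{Thm:1}a) hold for every $\Z$-form of rank at least 5?}

\section{Preliminaries}\label{s:2}

Throughout, $K$ is a totally real field of degree $d$ and discriminant $\Delta$, and $\co$ is its ring of integers. The letter $\sigma$ runs over the real embeddings of $K$. They identify $K\otimes\R$ with $\R^d$, and we write $x_\sigma$ for the coordinates of $x$. We denote the norm of elements and of ideals by $\Nm$, and the set of totally positive integers by $\co^+$. The codifferent $\co^\vee$ is the dual of $\co$ for the trace pairing. It has norm $\Delta^{-1}$, and the covolumes of $\co$ and $\co^\vee$ are $\Delta^{1/2}$ and $\Delta^{-1/2}$. We put $\ee(x)=e^{2\pi ix}$.

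We write $A\lesssim B$ if $|A|\leq C^dB$ for an effective constant $C$ that depends only on $\eps$ and on the rank of the module under consideration. We write $A\ll_d B$ if $|A|\leq C(d)B$.

\medskip

By a \textsl{lattice over $\co$} we mean a finitely generated torsion-free $\co$-module $L$ with a totally positive definite quadratic form $Q:L\to\co$. We put
\[
b(v,w)=Q(v+w)-Q(v)-Q(w),\qquad L^\#=\{v\in KL: b(v,L)\subset\co\}.
\]
Then $L\subset L^\#$, and the \textsl{level} of $L$ is $\fn=\{a\in\co: aL^\#\subset L\}$. An element $\alpha\in\co^+$ is \textsl{locally represented} if it lies in $Q(L_\fp)$ for every prime ideal $\fp$. A $\Z$-form of rank $r$ is viewed as the lattice $\co^r$. A lattice $(\Lambda,q)$ is \textsl{represented} by $(L,Q)$ if $q=Q\circ f$ for an $\co$-linear map $f:\Lambda\to L$, and local representation is defined in the same way.

\medskip

A \textsl{metrized module} is a finitely generated torsion-free $\co$-module $F$ with an inner product $\langle\,,\rangle_\sigma$ on each $F_\sigma=F\otimes_\sigma\R$. It is a Euclidean lattice in the orthogonal sum $\bigoplus_\sigma F_\sigma$, whose inner product and length we denote by $\langle\,,\rangle$ and $\|\cdot\|$. The dual lattice $F^\vee$ is again a metrized module. Submodules inherit the inner products, and the quotient by a saturated submodule is metrized by orthogonal projection.

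If $F$ has rank $k$ and $\bigwedge^kF=\fa\, v_1\wedge\dots\wedge v_k$, then its \textsl{volume}, \textsl{slope}, and \textsl{minimal slope} are
\[
\vol F=\Nm(\fa)^2\prod_\sigma\det\big(\langle v_i,v_j\rangle_\sigma\big),\qquad s(F)=(\vol F)^{1/k},\qquad \mu(F)=\min_{0\neq F'\subset F}s(F').
\]
The covolume of $F$ is $\Delta^{k/2}(\vol F)^{1/2}$, and so
\begin{equation}\label{eq:dual}
s(F)s(F^\vee)=\Delta^{-2}.
\end{equation}
Volume is multiplicative in exact sequences. Replacing $F$ by $\fa F$ multiplies all slopes by $\Nm(\fa)^2$, and scaling each $\langle\,,\rangle_\sigma$ by $y_\sigma>0$ multiplies them by $\prod y_\sigma$. For $0\neq v\in F$, the inequality between arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\|v\|^2\geq d\,s(\co v)^{1/d}\geq d\,\mu(F)^{1/d}.
\end{equation}
We metrize a lattice $L$ over $\co$, and all modules in $KL$, by $\langle v,w\rangle_\sigma=\sigma(b(v,w))$. Then $L^\vee=\co^\vee L^\#$ and $\vol L=[L^\#:L]$.

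We call $F$ \textsl{semistable} if $\mu(F)=s(F)$. The following facts are standard; see \cite{St, Gra} and \cite[Appendix]{Bo}.

\begin{theorem}\label{thm:hn}
Let $F$ be a metrized module.

a) If $F$ is semistable, then so is $F^\vee$.

b) $F$ has a filtration by saturated submodules whose successive quotients are semistable, with slopes between $\mu(F)$ and $\Delta^{-2}\mu(F^\vee)^{-1}$.

c) If $E\supset K$ is a totally real number field, then $\mu(F\otimes\co_E)=\mu(F)^{[E:K]}$.
\end{theorem}

We will also need a transference theorem and the local-global principle over $\Z$.

\begin{theorem}[{\cite[Theorem 2.2]{Ba}}]\label{thm:trans}
If all non-zero vectors in the dual of a Euclidean lattice of rank $k$ have length at least $w$, then the lattice has covering radius at most $k/w$.
\end{theorem}

\begin{theorem}[\cite{HKK}]\label{thm:HKK}
Let $Q$ be a $\Z$-form of rank at least $2k+3$. There is a constant $c(Q)$ such that $Q$ represents over $\Z$ every $\Z$-form of rank $k$ that has minimum at least $c(Q)$ and is represented by $Q$ over every $\Z_p$.
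\end{theorem}

Finally, recall that every quadratic space of dimension at least 5 over a $\fp$-adic field is isotropic \cite[63:19]{OM}.

\section{Clifford's inequality}\label{s:3}

For a metrized module $F$, let
\[
\theta(F)=\sum_{v\in F}e^{-\pi\|v\|^2},\qquad \Theta(F)=(\vol F)^{1/4}\,\theta(F),\qquad \beta(F)=\#\{v\in F:\|v\|^2\leq d\}.
\]
Clearly $\beta(F)\lesssim\theta(F)$. Let us start with some well-known properties of these quantities.

\begin{lemma}\label{lem:theta}
a) We have $\Theta(F)=\Theta(F^\vee)$, and $\Theta(F)\leq\Theta(F')\Theta(F/F')$ for saturated $F'\subset F$.

b) If $\|v\|^2\geq d$ for all non-zero $v\in F$, then $\theta(F)\lesssim 1$. If $\|v\|^2\geq td$ for all non-zero $v\in F$, where $t\geq 2$, then $\theta(F)-1\lesssim e^{-td}$.

c) If $F$ has rank one, then $\theta(F)\leq 2\beta(F)$. If moreover $s(F)\geq\Delta^{-2}$, then $\theta(F)\lesssim\Delta^{1/2}$.
\end{lemma}

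\begin{proof}
Let $k$ be the rank of $F$.

a) Poisson summation gives $\theta(F^\vee)=\Delta^{k/2}(\vol F)^{1/2}\theta(F)$, which is the first claim by \eqref{eq:dual}. It also shows that the Gaussian sum over a translate of $F'$ in its real span is at most $\theta(F')$. Summing over the cosets of $F'$ gives the second claim.

b) By packing balls, at most $(1+2\sqrt j)^{kd}$ vectors satisfy $\|v\|^2\leq jd$. Hence
\[
\theta(F)\leq\Big(\sum_{j\geq1}(1+2\sqrt j)^ke^{-\pi(j-1)}\Big)^d\lesssim1.
\]
For the second claim, use $e^{-\pi\|v\|^2}\leq e^{-td}e^{-\pi\|v\|^2/2}$ for $v\neq0$, and apply the first claim with halved inner products.

c) By Poisson summation, $\lambda^{d/2}\sum_ve^{-\pi\lambda\|v\|^2}$ is non-decreasing in $\lambda$. Differentiating at $\lambda=1$, we get $\sum_v\|v\|^2e^{-\pi\|v\|^2}\leq\frac d{2\pi}\theta(F)$. So the vectors with $\|v\|^2>d$ contribute less than half of $\theta(F)$.

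For the last claim we may shrink the inner products so that $s(F)=\Delta^{-2}$. Then $s(F^\vee)=1$, and $\theta(F)=\Delta^{1/2}\theta(F^\vee)\lesssim\Delta^{1/2}$ by \eqref{eq:amgm} and b).
\end{proof}

The lemma gives the size of $\theta(F)$ for semistable modules of slope at least 1 or at most $\Delta^{-2}$. We need the range between these two values, which corresponds to special divisors on a curve.

\begin{prop}\label{prop:cliff}
Let $F$ be a metrized module of rank $k$ and let $B\geq1$. If both $\mu(F)$ and $\mu(F^\vee)$ are at least $B^{-1}\Delta^{-2}$, then for every $\eps>0$ we have
\[
\Theta(F)\lesssim\Delta^\eps B^{k/4}.
\]
\end{prop}

\begin{proof}
We proceed in three steps.

\medskip

1. Assume that $k=1$ and $\Delta^{-2}\leq s(F)\leq1$. Then $s(F^\vee)$ lies in the same interval. We count the pairs of non-zero vectors $v\in F$, $v'\in F^\vee$ with $\|v\|^2,\|v'\|^2\leq d$. We will use that the number of unit cubes of the grid $\Z^d$ that meet the set $\{x:\sum|x_\sigma|\leq\rho\}$ is at most
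\begin{equation}\label{eq:cubes}
e^{\eps(\rho+d)}\Big(\sum_{j\in\Z}e^{-\eps|j|}\Big)^d\lesssim e^{\eps\rho}.
\end{equation}

To each pair we attach $\eta=(\langle v,v'\rangle_\sigma)_\sigma\in\R^d$. As $\Tr(a\eta)=\langle av,v'\rangle\in\Z$ for all $a\in\co$, we have $\eta\in\co^\vee$. Moreover $\eta\neq0$ and $\sum|\eta_\sigma|\leq d$. A unit cube contains at most $\beta(\co^\vee)\lesssim\Delta^{1/2}$ points of $\co^\vee$, by Lemma \ref{lem:theta}c). So there are $\lesssim\Delta^{1/2}$ possibilities for $\eta$.

Fix $\eta$. Then $v$ determines $v'$. Write $\co v=\fa F$ with an integral ideal $\fa$. This ideal divides $\eta(\co^\vee)^{-1}$, whose norm is at most $\Delta$. The usual proof of the divisor bound shows that there are $\lesssim\Delta^\eps$ such divisors, since at most $2^{1/\eps}d$ prime ideals have norm below $2^{1/\eps}$.

Fix also $\fa$, and put $\ell_\sigma(v)=\frac12\log\langle v,v\rangle_\sigma$. The positive terms $\ell_\sigma(v)$ sum to at most $d/2$, while $\sum\ell_\sigma(v)\geq\frac12\log s(F)\geq-\log\Delta$. Thus $\sum|\ell_\sigma(v)|\leq d+\log\Delta$, and by \eqref{eq:cubes} the point $\ell(v)$ lies in one of $\lesssim\Delta^\eps$ unit cubes. Two vectors $v$ with the same ideal and the same cube differ by a unit factor whose conjugates are at most $e$ in absolute value. There are $\lesssim\theta(\co)\lesssim1$ such units.

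Altogether there are $\lesssim\Delta^{1/2+2\eps}$ pairs. By Lemma \ref{lem:theta}c), the pairs with $v=0$ or $v'=0$ add only $\lesssim\Delta^{1/2}$ to this count. Hence
\[
\Theta(F)^2=\Theta(F)\Theta(F^\vee)=\Delta^{-1/2}\theta(F)\theta(F^\vee)\leq4\Delta^{-1/2}\beta(F)\beta(F^\vee)\lesssim\Delta^{2\eps}.
\]

2. Assume that $F$ is semistable of slope $s\in[\Delta^{-2},1]$. We prove $\Theta(F)\lesssim\Delta^\eps$ by induction on $k$, so let $k\geq2$. If $F$ has no rank one submodule of slope at most 1, then $\Theta(F)\leq\theta(F)\lesssim1$ by \eqref{eq:amgm} and Lemma \ref{lem:theta}b). The same applies to $F^\vee$. So we may assume that both have such a submodule, which we may take to be saturated.

Among the non-zero proper saturated submodules of $F$, choose $F_1$ with the smallest slope $s_1$. It is semistable, and $s\leq s_1\leq1$. The quotient $F_2=F/F_1$ has slope $s_2\leq s$. It is also semistable, for a saturated submodule $G/F_1$ of slope less than $s_2$ would be proper and would give $s(G)<s_1$.

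The rank one submodule of $F^\vee$ gives a rank one quotient $F/G$ of slope at least $\Delta^{-2}$. If $k_i$ is the rank of $F_i$, then
\[
s_1^{k_1}s_2^{k_2}=\vol F\geq s(G)^{k-1}\Delta^{-2}\geq s_1^{k-1}\Delta^{-2}.
\]
Thus $s_2^{k_2}\geq s_1^{k_2-1}\Delta^{-2}\geq\Delta^{-2k_2}$. Both $s_1$ and $s_2$ therefore lie in $[\Delta^{-2},1]$. The induction hypothesis (with $\eps/2$) gives $\Theta(F)\leq\Theta(F_1)\Theta(F_2)\lesssim\Delta^\eps$.

\medskip

3. In general, let $F'$ be a successive quotient of the filtration from Theorem \ref{thm:hn}b), of rank $k'$. Both $s(F')$ and $s(F'^\vee)$ are at most $B$. If one of them exceeds 1, then $\Theta(F')\lesssim B^{k'/4}$ by \eqref{eq:amgm} and Lemma \ref{lem:theta}a), b). Otherwise $\Theta(F')\lesssim\Delta^{\eps/k}$ by step 2. It remains to multiply these bounds using Lemma \ref{lem:theta}a).
\end{proof}

\section{Local densities}\label{s:4}

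Let us fix the following for this section and the next one:
\begin{itemize}
\item $(L,Q)$ is a lattice over $\co$ of rank $r\geq5$ and level $\fn$,
\item $n=\Nm(\fn)$ and $D=\vol L$, so that $D\leq n^r$,
\item $\alpha\in\co^+$ is locally represented by $L$.
\end{itemize}
The \textsl{denominator} of $\kappa\in K$ is the ideal $\fq=\{a\in\co:a\kappa\in\co^\vee\}$. At most $\Nm(\fq)$ classes in $K/\co^\vee$ have a given denominator $\fq$. We attach to $\kappa$ the module $M=L\cap\fq L^\#$.

\begin{lemma}\label{lem:gauss}
There are coefficients $c_\kappa(\xi)$ such that
\[
\ee\big(\Tr(\kappa Q(v))\big)=\sum_{\xi\in\frac12M^\vee/L^\vee}c_\kappa(\xi)\,\ee(\langle\xi,v\rangle)\quad\text{for all }v\in L,
\]
and
\[
|c_\kappa(\xi)|\leq[L:M]^{-1/2}\leq n^{r/2}\Nm(\fq)^{-r/2}.
\]
If $\fq$ is coprime to $\fn$, then the factor $n^{r/2}$ can be omitted.
\end{lemma}

\begin{proof}
Denote the left-hand side by $f(v)$. For $h\in L$, the character $v\mapsto\ee(\Tr(\kappa b(h,v)))$ of $L$ is trivial if and only if $b(h,L)\subset\fq$, i.e., $h\in M$. For such $h$ we have $f(v+h)=f(v)f(h)$ and $f(h)^2=1$. So $f$ is periodic modulo $2M$, which gives the expansion. Writing $\mathbb E$ for the mean over $L/2M$, we have
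\[
|c_\kappa(\xi)|^2=\mathbb E_h\Big(f(h)\,\ee(-\langle\xi,h\rangle)\,\mathbb E_v\,\ee\big(\Tr(\kappa b(h,v))\big)\Big)\leq[L:M]^{-1}.
\]
Finally, $M\subset\fq\fn^{-1}L$, and $M=\fq L$ if $\fq$ is coprime to $\fn$.
\end{proof}

As $r\geq5$, the lemma shows that the singular series
\[
\fS=\sum_{\kappa\in K/\co^\vee}c_\kappa(0)\,\ee(-\Tr(\kappa\alpha))
\]
converges absolutely. The group $K/\co^\vee$ is the character group of $\prod_\fp\co_\fp$. So the Chinese remainder theorem and orthogonality of characters give, as usual,
\[
\fS=\prod_\fp\delta_\fp,\qquad\delta_\fp=\lim_{j\to\infty}\Nm(\fp)^j\operatorname{meas}\{v\in L_\fp:Q(v)\equiv\alpha\bmod\fp^j\}.
\]
Here $L_\fp$ has measure 1, and $\delta_\fp$ is the part of the series in which $\fq$ is a power of $\fp$.

\begin{lemma}\label{lem:sing}
We have $\fS\geq\zeta(3/2)^{-d}n^{-3r}$.
\end{lemma}

\begin{proof}
Let $q=\Nm(\fp)$. If $\fp\nmid\fn$, then Lemma \ref{lem:gauss} gives
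\[
|\delta_\fp-1|\leq(1-q^{-1})\sum_{j\geq1}q^{-3j/2}\leq q^{-3/2}.
\]
These primes contribute at least $\zeta_K(3/2)^{-1}\geq\zeta(3/2)^{-d}$.

Now let $\fp^a$ exactly divide $\fn$, where $a\geq1$, and let $\varpi$ be a uniformizer. A primitive vector $v\in L_\fp$ satisfies $b(v,L_\fp)\supset\fp^a\,b(v,L_\fp^\#)=\fp^a$. We claim that $Q(v)=\alpha$ has a solution with $b(v,L_\fp)=\fp^k$ for some $k\leq2a$.

If $\alpha\notin\fp^{2a}$, then any solution will do, as it does not lie in $\fp^aL_\fp$. Otherwise choose a primitive isotropic $z\in L_\fp$, and $w\in L_\fp$ with $b(z,w)=\varpi^a$. For $\lambda\in\co_\fp$ we have
\begin{equation}\label{eq:hyp}
Q(\lambda z+\varpi^aw)=\varpi^{2a}(\lambda+Q(w)),\qquad b(\lambda z+\varpi^aw,z)=\varpi^{2a},
\end{equation}
and a suitable $\lambda$ proves the claim.

For such a solution $v$ and for $x\in L_\fp$,
\[
Q(v+\varpi^{k+1}x)=\alpha+\varpi^{2k+1}\big(\varpi^{-k}b(v,x)+\varpi Q(x)\big).
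\]
We can take $\varpi^{-k}b(v,x)$ as the first coordinate on $L_\fp$. When the other coordinates are fixed, the bracket is an isometric bijection of $\co_\fp$, so its values are uniformly distributed. Hence $\delta_\fp\geq q^{-r(k+1)}\geq q^{-3ra}$.
\end{proof}

\section{Circle method}\label{s:5}

We can now prove Theorem \ref{Thm:2} in the following more precise form.

\begin{theorem}\label{thm:asym}
If $C=C(r,\eps)$ is large enough and \eqref{eq:range} holds, then
\[
\#\{v\in L:Q(v)=\alpha\}=(1+\rho)\left(\frac{(2\pi)^{r/2}}{\Gamma(r/2)}\right)^{d}\frac{\fS\,\Nm(\alpha)^{r/2-1}}{\Delta^{(r-1)/2}D^{1/2}}\qquad\text{with }|\rho|\leq2^{-d}.
\]
\end{theorem}

\begin{proof}
Denote the left-hand side by $R$, and put
\[
Z=\frac{\Nm(\alpha)}{\Delta^2},\qquad X=\frac{\Nm(\alpha)^{r/2}}{\Delta^{r/2}D^{1/2}},\qquad W=\frac{X\Delta^{1/2}}{\Nm(\alpha)}=\frac{X}{Z\Delta^{3/2}}.
\]
We may assume that $Z>1$. For $x\in\R^d$ let $z=x+i\alpha^{-1}$ and $\vartheta(z)=\sum_{v\in L}\ee(\Tr(zQ(v)))$. Then
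\begin{equation}\label{eq:int}
R=\Delta^{1/2}\int_{\R^d/\co^\vee}\vartheta(z)\,\ee(-\Tr(z\alpha))\,dx.
\end{equation}

\emph{Expansion at $\kappa$.} Let $\kappa\in K$ have denominator $\fq$, and put
\[
u=\alpha(x-\kappa),\qquad U=\prod_\sigma|u_\sigma+i|,\qquad P=P(x,\kappa)=\Nm(\fq)U.
\]
Thus $z=\kappa+(u+i)/\alpha$. We insert Lemma \ref{lem:gauss} into $\vartheta(z)$ and apply Poisson summation over $L$, which has covolume $\Delta^{r/2}D^{1/2}$. This gives
\begin{equation}\label{eq:poisson}
\vartheta(z)=X\prod_\sigma(1-iu_\sigma)^{-r/2}\sum_{\xi\in\frac12M^\vee}c_\kappa(\xi)\exp\Big(-\pi\sum_\sigma\frac{\alpha_\sigma\langle\xi,\xi\rangle_\sigma}{1-iu_\sigma}\Big).
\end{equation}
Let $F$ be the module $\frac12M^\vee$ with each $\langle\,,\rangle_\sigma$ scaled by $\alpha_\sigma/(1+u_\sigma^2)$. The absolute values of the exponentials in \eqref{eq:poisson} are the terms of $\theta(F)$. Since $\vol M=D[L:M]^2$, we have
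\[
(\vol F)^{1/4}=2^{-rd/2}Z^{r/4}U^{-r/2}D^{-1/4}[L:M]^{-1/2},
\]
and therefore
\begin{equation}\label{eq:sup}
|\vartheta(z)|\leq XU^{-r/2}[L:M]^{-1/2}\theta(F)\lesssim X(n/Z)^{r/4}\,\Theta(F).
\end{equation}

To bound the slopes of $F$, note that $M^\vee=\co^\vee\fq^{-1}L'$, where $L'=L+\fq L^\#$. Both $L'$ and $L'^\#$ are contained in $L^\#$. Since $b(L^\#,L^\#)\subset\fn^{-1}$, we have $\mu(L^\#)\geq n^{-1}$. Hence $\mu(L')\geq n^{-1}$ and $\mu(L'^\vee)\geq n^{-1}\Delta^{-2}$. Passing from $L'$ to $F$ multiplies all slopes by $s_0=4^{-d}Z/P^2$, and so
\begin{equation}\label{eq:slopes}
\mu(F)\geq\frac{s_0}{n},\qquad\mu(F^\vee)\geq\frac1{s_0n\Delta^2}.
\end{equation}

\emph{Dissection.} Let $C_1\geq16$ be a constant to be chosen later; the implied constants below do not depend on it. Put
\[
t=C_1n^{1/d},\qquad P_0^2=\frac{Z}{(4t)^dn}=\frac{Z}{(4C_1)^dn^2}.
\]
The major arc at $\kappa$ is the set of all $x$ with $P(x,\kappa)\leq P_0$. These sets are disjoint. Indeed, if $x$ lay in the major arcs at $\kappa\neq\kappa'$, then $\kappa-\kappa'\in(\fq\fq')^{-1}\co^\vee$ and $|u_\sigma-u'_\sigma|\leq|u_\sigma+i|\,|u'_\sigma+i|$ would give
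\[
\frac1{\Delta\Nm(\fq\fq')}\leq|\Nm(\kappa-\kappa')|\leq\frac{UU'}{\Nm(\alpha)}.
\]
Then $Z\Delta\leq P_0^2$, which is false.

\medskip

\emph{Minor arcs.} Suppose that $x$ lies in no major arc. The lattice $\co\times\co^\vee$ has covolume 1, so by Minkowski's theorem it contains a non-zero pair $(c,a)$ with
\[
|c_\sigma|\leq\alpha_\sigma^{1/2},\qquad|c_\sigma x_\sigma-a_\sigma|\leq\alpha_\sigma^{-1/2}\qquad\text{for all }\sigma.
\]
Here $c\neq0$, as otherwise $0<|\Nm(a)|\leq\Nm(\alpha)^{-1/2}<\Delta^{-1}$. For $\kappa=a/c$ we have $c\in\fq$ and $|c_\sigma|\,|u_\sigma+i|\leq2\alpha_\sigma^{1/2}$. Thus $P_0<P\leq2^d\Nm(\alpha)^{1/2}$, which means that
\[
16^{-d}\Delta^{-2}\leq s_0<t^dn.
\]
By \eqref{eq:slopes}, Proposition \ref{prop:cliff} applies to $F$ with $B=t^dn^2=C_1^dn^3$. Together with \eqref{eq:sup}, it shows that the minor arcs contribute to \eqref{eq:int}
\[
\lesssim X\Delta^{\eps/4}\big(C_1^dn^4/Z\big)^{r/4}=W\,C_1^{rd/4}n^r\Delta^{(6+\eps)/4}Z^{-(r-4)/4}.
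\]

\emph{Major arcs.} On the major arc at $\kappa$ we have $\mu(F)\geq t^d$ by \eqref{eq:slopes}. So $\theta(F)-1\lesssim e^{-td}$ by \eqref{eq:amgm} and Lemma \ref{lem:theta}b). Hence the terms of \eqref{eq:poisson} with $\xi\neq0$ contribute $\lesssim Xn^{r/2}P^{-r/2}e^{-td}$, whereas the term $\xi=0$ is always at most $Xn^{r/2}P^{-r/2}$ in absolute value. We also have $dx=du/\Nm(\alpha)$ and
\[
\ee(-\Tr(z\alpha))=\ee(-\Tr(\kappa\alpha))\prod_\sigma e^{2\pi(1-iu_\sigma)}.
\]
For every $\gamma\geq9/4$,
\begin{equation}\label{eq:sum}
\sum_{\kappa\in K/\co^\vee}\int_{\R^d}P^{-\gamma}\,du\leq\zeta(5/4)^d\Big(\int_\R(1+y^2)^{-9/8}\,dy\Big)^d\lesssim1.
\end{equation}
Therefore the terms with $\xi\neq0$ contribute $\lesssim Wn^{r/2}e^{-td}$ to \eqref{eq:int}.

In the term $\xi=0$ we drop the condition $P\leq P_0$. By \eqref{eq:sum} with $\gamma=(r+4)/4$, this introduces an error $\lesssim Wn^{r/2}P_0^{-(r-4)/4}$. What remains is $WJ^d\fS$, where, by Laplace inversion,
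\[
J=\int_\R e^{2\pi(1-iy)}(1-iy)^{-r/2}\,dy=\frac{(2\pi)^{r/2}}{\Gamma(r/2)}.
\]

\emph{Conclusion.} Dividing by the main term and using Lemma \ref{lem:sing}, we get $R=(1+\rho)WJ^d\fS$ with
\[
\rho\lesssim n^{7r/2}e^{-td}+n^{7r/2}\left(\frac{(4C_1)^dn^2}{Z}\right)^{(r-4)/8}+C_1^{rd/4}n^{4r}\Delta^{(6+\eps)/4}Z^{-(r-4)/4}.
\]
We have $td\geq C_1(d+\log n)$. So for large $C_1=C_1(r,\eps)$, the first term contributes at most $2^{-d}/3$ to $|\rho|$. The same holds for each of the other two terms as soon as
\[
Z\geq C^dn^{2+28r/(r-4)}\qquad\text{and}\qquad Z\geq C^d\Delta^{(6+\eps)/(r-4)}n^{16r/(r-4)}
\]
with large $C=C(r,\eps)$. As $r/(r-4)\leq5$, both conditions follow from \eqref{eq:range}.
\end{proof}

Note that for a fixed $\Z$-form we have $n\leq c^d$ with $c$ depending only on the form, so in this case the level can be absorbed in the constant.

\section{Representations by $\Z$-forms}\label{s:6}

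For $\Z$-forms of large rank we can reach the exponent 2 exactly. From now on $d\geq2$ is fixed.

\begin{theorem}\label{thm:hkk}
Let $Q$ be a $\Z$-form of rank $r\geq2dm+3$. There is $C=C(d,m,Q)$ such that over every totally real field of degree $d$, the form $Q$ represents each locally represented lattice $(\Lambda,q)$ of rank $m$ with $\mu(\Lambda)\geq C\Delta^2$.
\end{theorem}

The unary form $\alpha x^2$ has minimal slope $2^d\Nm(\alpha)$, and so Theorem \ref{Thm:1}a) is the case $m=1$. We need two lemmas, of which the first is standard.

\begin{lemma}\label{lem:open}
Let $Q$ be a $\Z$-form of rank $r\geq2k+3$. There is a positive integer $t$ such that, for every prime $p$, whether $Q$ represents a $k$-ary quadratic form over $\Z_p$ depends only on the coefficients of that form modulo $t\Z_p$.
\end{lemma}

\begin{proof}
For almost all $p$, the form $Q$ splits off $k$ hyperbolic planes over $\Z_p$, and so it represents every $k$-ary form. For each of the remaining $p$, the set of represented forms is compact, and it suffices to show that it is open.

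Consider $G=Q\circ g$, where $g:\Z_p^k\to\Z_p^r$. Suppose that $g$ is not injective, and let $V$ be the $\Q_p$-span of its image. The quadratic space $V^\perp/(V\cap V^\perp)$ has dimension at least $r-2(k-1)\geq5$. Hence there is an isotropic vector $z\in\Z_p^r$ in $V^\perp\setminus V$. If $\ell$ is an integral linear form that does not vanish on $\ker g$, then $x\mapsto g(x)+\ell(x)z$ also represents $G$ and has a kernel of smaller rank.

So we may assume that $g$ is injective. Then the derivative of the map $g\mapsto Q\circ g$ at $g$ is surjective, and its image contains a neighbourhood of $G$.
\end{proof}

For a metrized module $H$, a tensor $\varphi\in H\otimes_\Z H$ decomposes over $\R$ into blocks $\varphi_{\sigma\tau}\in H_\sigma\otimes H_\tau$. We measure them by the Hilbert-Schmidt norm.

\begin{lemma}\label{lem:block}
If $\varphi\in H\otimes_\Z H$ has a non-zero block with $\sigma\neq\tau$, then it has such a block of norm at least $\mu(H)^{1/d}$.
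\end{lemma}

\begin{proof}
Let $E\subset\R$ be the Galois closure of $K$, of degree $e$, and let $H^\sigma=H\otimes_{\co,\sigma}\co_E$. This is a metrized $\co_E$-module whose space at $\gamma\in\mathrm{Gal}(E/\Q)$ is $H_{\gamma\sigma}$. By Theorem \ref{thm:hn}c) we have $\mu(H^\sigma)=\mu(H)^{e/d}$.

Suppose that $\varphi_{\sigma\tau}\neq0$, and let $\psi$ be the image of $\varphi$ in $H^\sigma\otimes_{\co_E}H^\tau$. At the embedding $\gamma$, the tensor $\psi$ becomes $\varphi_{\gamma\sigma,\gamma\tau}$. If $j\geq1$ is the rank of $\psi$, then $\psi\in A\otimes A'$ for saturated submodules $A\subset H^\sigma$ and $A'\subset H^\tau$ of rank $j$. The determinant of $\psi$ is a non-zero element of $\bigwedge^jA\otimes\bigwedge^jA'$. Its length at $\gamma$ is the product of the non-zero singular values of $\varphi_{\gamma\sigma,\gamma\tau}$. Therefore
\[
\prod_\gamma\|\varphi_{\gamma\sigma,\gamma\tau}\|^j\geq(\vol A\cdot\vol A')^{1/2}\geq\mu(H)^{ej/d},
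\]
and one of the $e$ blocks on the left has the required size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hkk}]
Let $H=\co^\vee\Lambda$. It is a free $\Z$-module of rank $k=dm$, and
\[
w:=\mu(H)^{1/d}=\big(\mu(\Lambda)/\Delta^2\big)^{1/d}\geq C^{1/d}.
\]
By trace duality, $\co$-linear maps $f:\Lambda\to\co^r$ correspond bijectively to $\Z$-linear maps $g:H\to\Z^r$, via $g(\xi v)=\Tr(\xi f(v))$ for $\xi\in\co^\vee$ and $v\in\Lambda$. The same holds after tensoring with $\Z_p$. Over $\R$, the restriction of $g$ to $H_\sigma=\Lambda_\sigma$ is the conjugate $f_\sigma$.

To a rational quadratic form $G$ on $H$ we attach the $K$-valued quadratic form $\pi(G)$ on $\Lambda$ whose conjugates are the restrictions of $G$ to the spaces $H_\sigma$. Such a form exists because the squares $(\Tr\circ\lambda)^2$, with $\lambda$ a $K$-linear form, span all rational quadratic forms, and for them we can take $\pi(G)=\lambda^2$. The map $\pi$ is $\Q$-linear, and
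\begin{equation}\label{eq:pi}
\pi(Q\circ g)=Q\circ f
\end{equation}
over $\Z$ as well as over each $\Z_p$. Let $\cS$ be the lattice of $\Z$-valued quadratic forms on $H$, and let $\cS_0=\cS\cap\ker\pi$. By \eqref{eq:pi}, it suffices to find $G\in\cS$ with $\pi(G)=q$ that is represented by $Q$ over $\Z$.

As $\Lambda$ is locally represented, for each $p$ there is a form $G_p\in\cS\otimes\Z_p$ that is represented by $Q$ and satisfies $\pi(G_p)=q$. Thus $q\in\pi(\cS)\otimes\Z_p$ for all $p$, and so $q=\pi(G_0)$ for some $G_0\in\cS$. Let $t$ be as in Lemma \ref{lem:open}. Since $G_p-G_0\in\cS_0\otimes\Z_p$, the Chinese remainder theorem allows us to assume that $G_0\equiv G_p$ modulo $t\Z_p$ for all $p$. Then every form in $G_0+t\cS_0$ is represented by $Q$ over all $\Z_p$.

It remains to find a form with large minimum in this coset. Write each real quadratic form on $\bigoplus H_\sigma$ as $\langle Av,v\rangle$ with $A$ self-adjoint, and use the Hilbert-Schmidt inner product on these operators. The forms with $\pi(G)=q$ have all diagonal blocks equal to $\frac12I$. The kernel $\cS_0$ is a full lattice in the subspace $V$ of operators with zero diagonal blocks.

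The lattice dual to $\cS$ consists of the symmetric tensors in $H\otimes_\Z H$. As $\cS_0=\cS\cap V$, the dual of $\cS_0$ is the orthogonal projection of this lattice to $V$, i.e., it consists of the off-diagonal parts of these tensors. By Lemma \ref{lem:block}, its non-zero vectors have length at least $w$. Theorem \ref{thm:trans} now gives $G\in G_0+t\cS_0$ whose off-diagonal part has norm at most $tk^2/w$. For large $C$ this is at most $\frac14$, and then by \eqref{eq:amgm},
\[
G(v)\geq\tfrac14\|v\|^2\geq\tfrac14w\qquad\text{for all }0\neq v\in H.
\]
So $G$ is positive definite, and for large $C$ it is represented by $Q$ by Theorem \ref{thm:HKK}.
\end{proof}

For sums of squares, the two main theorems take the following form.

\begin{cor}\label{cor:squares}
Let $\alpha\in\co^+$ be a square modulo $2\co$. If $\Nm(\alpha)\geq C(d)\Delta^2$, then $\alpha$ is a sum of $2d+3$ squares in $\co$. If $r\geq5$ and $\Nm(\alpha)\geq C(r,\eps)^d\Delta^{2+6/(r-4)+\eps}$, then $\alpha$ is a sum of $r$ squares in $\co$.
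\end{cor}

\begin{proof}
We only need to check that $\alpha$ is locally a sum of five squares. Over $\Z_p$ with $p$ odd, this form splits off a hyperbolic plane. Over $\Z_2$, the orthogonal complement of $(1,1,1,1,1)$ is even unimodular of rank 4, and so the form contains $5x^2+2yz$. The latter represents every square modulo 2 over each dyadic completion of $\co$.
\end{proof}

\section{Existence of exceptions}\label{s:7}

Let us now show that the exponent 2 cannot be lowered. The size of the exceptions that we construct depends on the ideal class of the codifferent. Put
\[
\nu=\Delta\min_{0\neq\xi\in\co^\vee}|\Nm(\xi)|.
\]
This is a positive integer, equal to 1 if and only if $\co^\vee$ is principal. The elements of trace zero in $\co^\vee$ form a lattice of rank $d-1$ and covolume $(d/\Delta)^{1/2}$. By Minkowski's theorem, one of its non-zero elements has length $\ll_d\Delta^{-1/(2d-2)}$, and so
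\begin{equation}\label{eq:nu}
(\Delta/\nu)^2\gg_d\Delta^{d/(d-1)}.
\end{equation}

\begin{theorem}\label{thm:exc}
Let $t$ be a positive integer, and let $\Delta$ be large enough in terms of $d$ and $t$. Then there is $\alpha\in t\co^+$ with $\Nm(\alpha)\gg_d(\Delta/\nu)^2$ that is not represented by any $\Z$-form.
\end{theorem}

\begin{proof}
Choose $\xi\in\co^\vee$ with $|\Nm(\xi)|=\nu/\Delta$. The lattice dual to $t\xi^2\co$ is $t^{-1}\xi^{-2}\co^\vee$. Its non-zero elements have norm at least $t^{-d}\Delta/\nu^2$ in absolute value, and hence length at least $t^{-1}(\Delta/\nu^2)^{1/d}$. By \eqref{eq:nu} and Theorem \ref{thm:trans}, the covering radius of $t\xi^2\co$ tends to 0 as $\Delta$ grows. Numbering the embeddings, we can thus find $\alpha\in t\co$ such that $\eta=\xi^2\alpha$ satisfies
\[
\frac13<\sqrt{\eta_1}<\frac12,\qquad\frac1{4d}<\sqrt{\eta_j}<\frac1{3d}\quad\text{for }j=2,\dots,d.
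\]
Then $\alpha$ is totally positive and $\Nm(\alpha)\gg_d(\Delta/\nu)^2$.

Suppose that $\alpha=Q(v)$ for a $\Z$-form $Q$ of some rank $r$ and $v\in\co^r$. The vector $u=\Tr(\xi v)$ lies in $\Z^r$. It is the sum of the $d$ conjugates of $\xi v$, whose lengths for the norm $\sqrt Q$ on $\R^r$ are $\sqrt{\eta_1},\dots,\sqrt{\eta_d}$. The triangle inequality gives
\[
0<\sqrt{\eta_1}-\sum_{j\geq2}\sqrt{\eta_j}\leq\sqrt{Q(u)}\leq\sum_{j\geq1}\sqrt{\eta_j}<1.
\]
This is impossible, as $Q(u)\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}b)]
Let $Q$ be any $\Z$-form of rank at least 5. For each $p$ there are $z,w\in\Z_p^r$ with $Q(z)=0$ and $b(z,w)=p^{a}$, and we can take $a=0$ for almost all $p$. By the identity \eqref{eq:hyp}, with $p$ in place of $\varpi$, the form $Q$ represents all of $p^{2a}\co_\fp$ for each $\fp\mid p$. So there is $t$, depending only on $Q$, such that all elements of $t\co^+$ are locally represented.

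By Theorem \ref{thm:exc}, it remains to find infinitely many fields with $\nu=1$. As in \cite[Lemma 4.1]{Ya}, take the subfield of degree $d$ of $\Q(\zeta_p)$ for a prime $p\equiv1\pmod{2d}$. It is totally real of discriminant $p^{d-1}$. Its different is a power of the unique prime ideal above $p$, which is generated by the relative norm of $1-\zeta_p$.
\end{proof}

As this proof works in every rank $r\geq5$, the exponent of $\Delta$ in Theorem \ref{Thm:2} cannot be replaced by a number smaller than 2, even in a fixed degree $d\geq2$.

We finish with an example in which the exceptions can be seen directly. Let $K=\Q(\sqrt k)$ with squarefree $k\equiv2,3\pmod4$, so that $\Delta=4k$. If $a+c\sqrt k=Q(v_0+v_1\sqrt k)$ for a $\Z$-form $Q$ and $v_0,v_1\in\Z^r$, then $a=Q(v_0)+kQ(v_1)$. When $a<k$, this forces $v_1=0$ and $c=0$. Thus for $k\geq6$, no $\Z$-form represents the totally positive integer $k-1+2\sqrt k$. Yet it is locally a sum of five squares, and its norm $k^2-6k+1$ is asymptotic to $\Delta^2/16$.

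\end{document}
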